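\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{conj}[lem]{Conjecture}
\newtheorem{defi}[lem]{Definition}

\title{The List Edge Coloring Conjecture for multigraphs with few vertices of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be a loopless multigraph. The List Edge Coloring Conjecture asserts that the list chromatic index $\chi'_l(\Gamma)$ equals the chromatic index $\chi'(\Gamma)$. We prove the conjecture whenever $k=\chi'(\Gamma)$ is sufficiently large and at most $k^{1/29}$ vertices have degree at least $k/2$, and we prove the same for total colorings. In particular, the conjecture holds for all $n$-vertex multigraphs whose maximum degree exceeds a fixed polynomial in $n$. It also follows that, for an absolute constant $c>0$, every line graph or total graph $G$ with at most $\chi(G)^{1+c}$ vertices is chromatic-choosable. For these graphs, the bound $2\chi(G)+1$ in the Noel-Reed-Wu Theorem can thus be replaced by a superlinear one.
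\end{abstract}

\section{Introduction}
The list chromatic number $\chi_l(G)$ of a graph $G$ is at least its chromatic number $\chi(G)$, and $G$ is \emph{chromatic-choosable} when the two agree. Noel, Reed and Wu proved the conjecture of Ohba \cite{Ohba} that they agree for all graphs with few vertices.

\begin{thm}\cite{NRW}\label{NRWthm}
Every graph $G$ on at most $2\chi(G)+1$ vertices is chromatic-choosable.
\end{thm}

This bound is sharp, and the exceptions on $2\chi(G)+2$ vertices are described in \cite{ZhuZhu}. For line graphs no bound should be needed: the List Edge Coloring Conjecture states that the line graph of every multigraph is chromatic-choosable. Galvin \cite{Galvin} proved this for bipartite multigraphs, and Kahn \cite{Kahn} proved it up to a factor $1+o(1)$ for all multigraphs. Equality is also known for several special families, such as regular class~1 planar multigraphs \cite{EG}, multicircuits \cite{Woodall}, line-perfect multigraphs \cite{PW}, some nearly bipartite multigraphs \cite{PT}, and complete graphs of odd order \cite{HJ}; see \cite{Jafari} for recent additions. The corresponding conjecture for total graphs (see \cite{BKW}) was recently disproved by Noel \cite{Noel}.

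In this paper we prove exact equality, for both edge and total colorings, under a counting hypothesis in the spirit of Theorem \ref{NRWthm}. The List Edge Coloring Conjecture in full is not settled here.

Multigraphs are finite and loopless. The \emph{total graph} of a multigraph $\Gamma$ has vertex set $V(\Gamma)\cup E(\Gamma)$, two elements being joined when they are adjacent or incident in $\Gamma$. Its subgraph induced by $E(\Gamma)$ is the \emph{line graph} of $\Gamma$. We write $\chi'(\Gamma)$ and $\chi'_l(\Gamma)$ for the chromatic number and list chromatic number of the line graph, and $\chi''(\Gamma)$ and $\chi''_l(\Gamma)$ for those of the total graph. Our main result is the following.

\begin{thm}\label{main}
There is a constant $k_0$ such that, for every integer $k\ge k_0$ and every multigraph $\Gamma$ with at most $k^{1/29}$ vertices of degree at least $k/2$,

\textup{(a)} if $\chi'(\Gamma)\le k$ then $\chi'_l(\Gamma)\le k$, and

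\textup{(b)} if $\chi''(\Gamma)\le k$ then $\chi''_l(\Gamma)\le k$.
\end{thm}

In particular, $\chi'_l(\Gamma)=\chi'(\Gamma)$ and $\chi''_l(\Gamma)=\chi''(\Gamma)$ whenever $\Gamma$ has $n$ vertices and maximum degree at least $\max\{k_0,n^{29}\}$. So each of the two conjectures has at most finitely many counterexamples of any given order. No gap between $k$ and the maximum degree is assumed; for example, $\Gamma$ may be $k$-regular in (a).

Theorem \ref{main} gives the following counterpart of Theorem \ref{NRWthm}.

\begin{cor}\label{ohba}
There is a constant $c>0$ such that, if $G$ is the line graph or the total graph of a multigraph and $|V(G)|\le\chi(G)^{1+c}$, then $G$ is chromatic-choosable. For sufficiently large $\chi(G)$ one may take $c=1/30$.
\end{cor}
\begin{proof}
Let $k=\chi(G)$. A multigraph with at most $k^{31/30}$ edges has at most $4k^{1/30}$ vertices of degree at least $k/2$. Hence there is a constant $K$ such that Theorem \ref{main} applies whenever $k\ge K$ and $|V(G)|\le k^{31/30}$. Choose $0<c\le 1/30$ with $K^c\le 2$. If $k<K$ then $k^{1+c}\le 2k$, and Theorem \ref{NRWthm} applies.
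\end{proof}

We next reduce Theorem \ref{main} to a statement on vertex colorings. An \emph{inflation} of a graph $H$ is obtained by replacing each vertex $u$ by a nonempty clique $V_u$, and joining $V_u$ completely to $V_{u'}$ for each edge $uu'$ of $H$. The vertex $u$ is \emph{thick} if $|V_u|\ge2$. We call the inflation \emph{tame} if no induced claw $K_{1,3}$ of $H$ has a thick center or three thick leaves. The independence number of $H$ is denoted by $\alpha(H)$.

We treat the two parts of Theorem \ref{main} together. In the next two lemmas, $U$ is a set of $h\ge1$ vertices that meets every edge of $\Gamma$. For part (a), let $J(\Gamma)$ be the line graph of $\Gamma$. For part (b), let $J(\Gamma)$ be the subgraph of the total graph induced by $E(\Gamma)\cup U$.

\begin{lem}\label{istame}
$J(\Gamma)$ is a tame inflation of a graph $H$ with $\alpha(H)\le h$ and $|V(H)|\le h|V(\Gamma)|$.
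\end{lem}
\begin{proof}
Let $\Gamma_0$ be the simple graph underlying $\Gamma$, and let $H=J(\Gamma_0)$. Then $J(\Gamma)$ is an inflation of $H$ in which only edges of $\Gamma_0$ can be thick. For a vertex $x$ of $\Gamma_0$, the elements of $V(H)$ equal to or incident with $x$ form a clique $K_x$ of size at most $|V(\Gamma)|$. The cliques $K_x$ with $x\in U$ cover $H$, which gives both bounds.

All neighbors in $H$ of an edge $xy$ lie in $K_x\cup K_y$. So the center of an induced claw is a vertex $x\in U$, which is not thick. Every thick leaf of this claw lies in $K_x$, so there is at most one.
\end{proof}

\begin{lem}\label{identify}
Suppose that $J(\Gamma)$ is $k$-colorable and $|V(\Gamma)\setminus U|\ge h(4h\ln k+1)+2$. Then two vertices outside $U$ can be identified so that, for the resulting multigraph $\Gamma'$, the graph $J(\Gamma')$ is $k$-colorable.
\end{lem}
\begin{proof}
Let $\mu(u,x)$ be the number of edges joining $u$ and $x$. For $u\in U$ and $W\subseteq V(\Gamma)\setminus U$, let $m_u(W)=\sum_{x\in W}\mu(u,x)$, and note that $m_u(W)\le k$. Start with $W=V(\Gamma)\setminus U$. As long as some $u\in U$ and $x\in W$ satisfy $\mu(u,x)>m_u(W)/(4h)$, delete $x$ from $W$ and charge the deletion to $u$. Just before the $j$th deletion charged to $u$ we have
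\[
1\le m_u(W)\le k\Bigl(1-\frac1{4h}\Bigr)^{j-1},
\]
so $j\le 4h\ln k+1$. Thus at least two vertices remain in $W$ at the end. Identify two of them. This creates no loop, since $W$ is independent. Writing $m_u=m_u(W)$, we now have $\mu(u,x)\le m_u/(2h)$ for all $u\in U$ and $x\in W$.

Take a $k$-coloring of $J(\Gamma)$ and uncolor the edges between $U$ and $W$. Consider the vertices $u\in U$ in nondecreasing order of $m_u$. At $u$, we redistribute the $m_u$ removed colors bijectively among the $m_u$ uncolored edges, so that no edge $ux$ gets a color already present at $x$.

To see that this is possible, note that at most $(h-1)m_u/(2h)$ colors are present at any $x\in W$. Also, each color is present at no more than $h-1$ vertices of $W$, so it is barred from at most $(h-1)m_u/(2h)$ of the edges. Hence the bipartite graph of permitted edge-color pairs has $m_u$ vertices on each side, all of degree at least $m_u/2$. By Hall's theorem it has a perfect matching. The set of colors on the edges at each $u\in U$ is unchanged, so we end with a proper coloring of $J(\Gamma')$.
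\end{proof}

Now let $\Gamma$ and $k$ satisfy the hypotheses of either part of Theorem \ref{main}. Let $U$ be the set of vertices of degree at least $k/2$, and let $h=|U|$. An edge with no end in $U$ is adjacent to fewer than $k$ edges, and a vertex outside $U$ has fewer than $k$ neighbors in the total graph. So these edges, followed in part (b) by these vertices, can be colored greedily at the end. We may therefore assume that $h\ge1$ and that $U$ meets every edge, and we need only show that $J(\Gamma)$ is $k$-choosable.

Identifying vertices outside $U$ only adds edges to $J(\Gamma)$. By repeated use of Lemma \ref{identify}, we may assume that $|V(\Gamma)|=O(h^2\ln k)$. By Lemma \ref{istame}, $J(\Gamma)$ is then a $k$-colorable tame inflation of a graph $H$ with
\[
\alpha(H)|V(H)|=O(h^4\ln k)=O(k^{4/29}\ln k).
\]
As $4/29<1/7$, Theorem \ref{main} is a consequence of the next result.

\begin{thm}\label{infl}
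There is a constant $k_1$ with the following property. If $k\ge k_1$ and $H$ is a graph with $\alpha(H)|V(H)|\le k^{1/7}$, then every $k$-colorable tame inflation of $H$ is $k$-choosable.
\end{thm}

\section{Proof of Theorem \ref{infl}}
We start from a device used by Wang and Qian \cite[Section 2.3]{WQ} in their extension of Theorem \ref{NRWthm} to signed graphs, which builds on \cite{NRW}. The lists on a clique are replaced by one common list, made of the frequent colors together with one further color from each of several vertices. The true lists are restored at the end by redistributing colors within the clique.

We apply this device to a family of large, pairwise nonadjacent cliques formed by $m$ classes of a $k$-coloring. The main new step is to color each of the other $k-m$ classes at a cost of at most one color from each common list. We keep these classes from interfering with each other by a random partition of the colors, a standard tool for multiple list colorings (see \cite{ATV}).

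Let $k$ be sufficiently large, and suppose that the inflation $G$ of $H$ is a counterexample. Write $N=|V(H)|$ and $\alpha=\alpha(H)$. For a list assignment $L$ and $X\subseteq V(G)$, let $L(X)=\bigcup_{v\in X}L(v)$ and $C_L=L(V(G))$. Among the assignments $L$ of lists of size $k$ for which $G$ is not $L$-colorable, choose one with $|C_L|$ minimum.

\subsection{Properties of $G$ and $L$}
The first lemma is due to Kierstead \cite{Kierstead} and to Reed and Sudakov \cite{RS}. We include its short proof.

\begin{lem}\label{pot}
$|C_L|<|V(G)|\le\alpha k$.
\end{lem}
\begin{proof}
The second inequality holds because $G$ is $k$-colorable and has independence number $\alpha$. Suppose that $|C_L|\ge|V(G)|$. The lists have no system of distinct representatives, so by Hall's theorem there is a maximal set $X$ with $|L(X)|<|X|$. By maximality, $|L(Y)\setminus L(X)|\ge|Y|$ for every $Y\subseteq V(G)\setminus X$. Hence the vertices outside $X$ can be given distinct colors from their lists, none of them in $L(X)$.

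On the other hand, give every vertex outside $X$ the list of one fixed vertex of $X$. The new assignment uses $|L(X)|<|C_L|$ colors, so $G$ is colorable from it. Thus $G[X]$ is $L$-colorable. Together the two colorings form an $L$-coloring of $G$, a contradiction.
\end{proof}

We allow the classes of a $k$-coloring of $G$ to be empty. The \emph{type} of a class $R$ is the set $\{u\in V(H)\colon R\cap V_u\ne\emptyset\}$, which is independent in $H$. The next lemma uses the pigeonhole argument of Eisenbrand and Shmonin \cite{ES}.

\begin{lem}\label{types}
$G$ has a $k$-coloring whose classes have at most $(N+1)\log_2(k+1)$ distinct types.
\end{lem}
\begin{proof}
There is a $k$-coloring with $n_A$ classes of type $A$, for each independent set $A$ of $H$, if and only if the nonnegative integers $n_A$ satisfy
\begin{equation}\label{system}
\sum_A n_A=k\qquad\text{and}\qquad\sum_{A\ni u}n_A=|V_u|\quad\text{for all }u\in V(H).
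\end{equation}
Choose a solution for which $\mathcal A=\{A\colon n_A>0\}$ is smallest. For each subfamily of $\mathcal A$, record its size and, for each $u$, the number of its members containing $u$. Since $|\mathcal A|\le k$, there are at most $(k+1)^{N+1}$ possible records.

If $2^{|\mathcal A|}>(k+1)^{N+1}$, then two distinct subfamilies $\mathcal A_1$ and $\mathcal A_2$ have the same record. After deleting their common members, we may assume that they are disjoint; both are then nonempty. Let $t=\min\{n_A\colon A\in\mathcal A_1\}$. Decreasing $n_A$ by $t$ on $\mathcal A_1$ and increasing it by $t$ on $\mathcal A_2$ preserves (\ref{system}) and makes $\mathcal A$ smaller, a contradiction.
\end{proof}

Fix such a coloring. Let $A_0,A_1,\dots,A_{T-1}$ be the types that occur, and let $n_i$ be the number of classes of type $A_i$, where $n_0$ is the largest. Put $m=n_0$, so that $k/T\le m\le k$. Define
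\begin{equation}\label{param}
q=\lceil\sqrt k\,\ln k\rceil,\qquad g=4\alpha^2q,\qquad w=Tg.
\end{equation}

\begin{cor}\label{room}
$\alpha kw\le m^2$. In particular, $2\le w\le m$.
\end{cor}
\begin{proof}
By Lemma \ref{types} and the hypothesis on $H$, we have $\alpha T\le2k^{1/7}\log_2(k+1)$. So $4\alpha^3T^3q=O(k^{13/14}\ln^4k)$, which is at most $k$ for large $k$. Therefore $\alpha kw=4\alpha^3Tqk\le k^2/T^2\le m^2$. Since $m\le k$, this gives $w\le m$.
\end{proof}

For $u\in A_0$, let $Q_u$ be the set of the $m$ vertices of $V_u$ that lie in classes of type $A_0$. We call the sets $Q_u$ the \emph{reserved cliques}. There are no edges between distinct reserved cliques, and every $u\in A_0$ is thick since $m\ge2$.

\subsection{Frequent colors for the reserved cliques}
\begin{defi}\textup{A color is \emph{frequent} for $Q_u$ if it belongs to $L(v)$ for at least $w$ vertices $v\in Q_u$.}
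\end{defi}

\begin{lem}\label{common}
For each $u\in A_0$ there is a set $D_u\subseteq C_L$ of $k$ colors such that
\[
|D_u\setminus L(X)|\le m-|X|\qquad\text{for all }X\subseteq Q_u\text{ with }|X|>m-w.
\]
\end{lem}
\begin{proof}
Let $F$ be the set of colors frequent for $Q_u$. If $|X|>m-w$ then $F\subseteq L(X)$. So if $|F|\ge k$, any $k$-subset of $F$ will do.

Otherwise let $s=k-|F|$. Every vertex of $Q_u$ has at least $s$ colors outside $F$ in its list. Double counting, together with Lemma \ref{pot} and Corollary \ref{room}, gives
\[
sm\le\sum_{v\in Q_u}|L(v)\setminus F|\le w|C_L|\le\alpha kw\le m^2.
\]
Thus $s\le m$. Take distinct vertices $v_1,\dots,v_s\in Q_u$ and greedily choose distinct colors $c_j\in L(v_j)\setminus F$. Let $D_u=F\cup\{c_1,\dots,c_s\}$. When $|X|>m-w$, each color in $D_u\setminus L(X)$ is some $c_j$ with $v_j\in Q_u\setminus X$, and the inequality follows.
\end{proof}

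We fix these sets $D_u$. They serve as common lists in the following sense.

\begin{prop}\label{finish}
Let $u\in A_0$, and let $Z$ be a set of colors such that

\textup{(a)} $|Z\cap D_u|\le k-m$, and

\textup{(b)} $|L(v)\setminus Z|\ge m-w$ for all $v\in Q_u$.\\
Then the clique $Q_u$ has an $L$-coloring that uses no color of $Z$.
\end{prop}
\begin{proof}
We verify Hall's condition for a nonempty set $X\subseteq Q_u$. If $|X|\le m-w$, then $|L(X)\setminus Z|\ge|X|$ by (b). Otherwise, by (a) and Lemma \ref{common},
\[
|L(X)\setminus Z|\ge|D_u\setminus Z|-|D_u\setminus L(X)|\ge m-(m-|X|)=|X|.\qedhere
\]
\end{proof}

\subsection{Coloring one class at the cost of one color}
The next lemma refines the argument of Erd\H{o}s, Rubin and Taylor \cite{ERT} that even cycles are $2$-choosable. Its point is that an exact conclusion follows from sizes that are only approximately balanced.

\begin{lem}\label{oneclass}
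Let $B$ be a bipartite graph with parts $X$ and $Y$, with maximum degree at most $2$ and $|X|\le\alpha$. Let $d\ge1$ and $r\ge2\alpha^2d$. Suppose that each $x\in X$ has a set $P(x)$ of at least $r-d$ colors, and each $y\in Y$ has a set $D(y)$ of at most $r$ colors. Then one can choose $f(x)\in P(x)$ for all $x\in X$ so that
\begin{equation}\label{cost}
|f(N_B(y))\cap D(y)|\le1\qquad\text{for all }y\in Y.
\end{equation}
\end{lem}
\begin{proof}
A vertex of $Y$ of degree at most $1$ imposes no condition, so we delete all such vertices. We may also assume that $B$ is connected. Then $B$ is a cycle or a path with both ends in $X$. Let $\ell=|X|$, and note that $r-d>(\ell-1)d$.

\medskip
\noindent\textbf{Claim 1.} \emph{If $B$ is the path $x_1y_1x_2\cdots y_{\ell-1}x_\ell$, and $S\subseteq P(x_1)$ has more than $(\ell-1)d$ colors, then some choice with $f(x_1)\in S$ satisfies \textup{(\ref{cost})}.}
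\begin{proof}[Proof of Claim 1]
We use induction on $\ell$, the case $\ell=1$ being trivial. If $S\not\subseteq D(y_1)$, choose $f(x_1)\in S\setminus D(y_1)$. Then (\ref{cost}) holds at $y_1$ whatever $f(x_2)$ is, and we apply induction to the path from $x_2$ to $x_\ell$ with the set $P(x_2)$.

Suppose now that $S\subseteq D(y_1)$, and let $S'=P(x_2)\setminus(D(y_1)\setminus S)$. Then
\[
|S'|\ge(r-d)-(r-|S|)=|S|-d>(\ell-2)d.
\]
By induction, the path from $x_2$ to $x_\ell$ has a valid choice with $f(x_2)\in S'$. If $f(x_2)\in S$, let $f(x_1)=f(x_2)$. Otherwise $f(x_2)\notin D(y_1)$, and any $f(x_1)\in S$ will do.
\end{proof}

Claim 1 with $S=P(x_1)$ settles the case of a path. So let $B$ be the cycle $x_1y_1\cdots x_\ell y_\ell x_1$. Suppose that some edge $xy$ satisfies $|P(x)\setminus D(y)|>(\ell-1)d$. Apply Claim 1 to the path $B-y$, starting from $x$, with $S=P(x)\setminus D(y)$. Since $f(x)\notin D(y)$, condition (\ref{cost}) holds at $y$ as well.

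We may thus assume that $|P(x)\setminus D(y)|\le(\ell-1)d$ for every edge $xy$. As $|D(y)|\le|P(x)|+d$, we also have $|D(y)\setminus P(x)|\le\ell d$. Hence $|P(x_j)\setminus P(x_{j+1})|\le2\ell d$ for $1\le j<\ell$, and
\[
|P(x_1)\cap\dots\cap P(x_\ell)|\ge r-d-2\ell(\ell-1)d>0.
\]
Giving one common color to all vertices of $X$ satisfies (\ref{cost}).
\end{proof}

\subsection{Construction of an $L$-coloring}
\begin{lem}\label{split}
There is a partition $C_L=C_0\cup C_1\cup\dots\cup C_{T-1}$ such that, whenever $S$ is one of the lists $L(v)$ or one of the sets $D_u$,

\textup{(a)} $n_i+g-q\le|S\cap C_i|\le n_i+g+q$ for $1\le i<T$, and

\textup{(b)} $|S\cap C_0|\ge m-w$.
\end{lem}
\begin{proof}
Let $p_i=(n_i+g)/k$ for $1\le i<T$, and let $p_0=(m-(T-1)g)/k$. These numbers sum to $1$, and $p_0\ge0$ by Corollary \ref{room}. Put each color independently into $C_i$ with probability $p_i$. Each set $S$ has size $k$, so Hoeffding's inequality \cite{Hoeffding} gives
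\[
\Pr\bigl(\bigl||S\cap C_i|-p_ik\bigr|>q\bigr)\le2\exp(-2q^2/k)\le2k^{-2\ln k}.
\]
There are at most $(\alpha k+\alpha)T\le2k^3$ pairs $(S,i)$. So for large $k$ some partition avoids all these events. It satisfies (a), and it satisfies (b) because $p_0k-q\ge m-Tg=m-w$.
\end{proof}

For $1\le i<T$, let $G_i$ be the subgraph of $G$ induced by the $n_i$ classes of type $A_i$. It is a disjoint union of cliques of size $n_i$, one inside $V_a$ for each $a\in A_i$.

\begin{prop}\label{onetype}
For $1\le i<T$, the graph $G_i$ has an $L$-coloring with colors from $C_i$ such that, for every $u\in A_0$, at most $n_i$ colors of $D_u$ are used on neighbors of $Q_u$.
\end{prop}
\begin{proof}
We color the classes of type $A_i$ one at a time. After $j$ of them have been colored, we shall have for each $u\in A_0$ a set $D_u^j\subseteq D_u\cap C_i$ such that

(i) $|D_u^j|=|D_u\cap C_i|-j$, and

(ii) no color of $D_u^j$ has been used on a neighbor of $Q_u$ in $G_i$.\\
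We begin with $D_u^0=D_u\cap C_i$.

Let $j<n_i$, and let $R$ be the next class. Form a bipartite graph $B$ with parts $R$ and $A_0$ by joining $v\in R$ to $u\in A_0$ when $v$ is adjacent to the vertices of $Q_u$. For $v\in V_a$, this means that $a=u$ or $au\in E(H)$. If $a=u$, then $vu$ is an isolated edge of $B$, since $A_0$ and $A_i$ are independent. Hence a vertex of degree at least $3$ in $R$ would yield an induced claw of $H$ with three thick leaves, and one in $A_0$ would yield an induced claw with a thick center. As $G$ is tame, $B$ has maximum degree at most $2$.

For $v\in R$, let $P(v)$ consist of the colors of $L(v)\cap C_i$ that are not used on the $j$ colored neighbors of $v$ in $G_i$. Put $d=2q$ and $r=n_i+g+q-j$. Then $r\ge g=2\alpha^2d$, and Lemma \ref{split}(a) gives
\[
|P(v)|\ge r-d\qquad\text{and}\qquad 0<r-d\le|D_u^j|\le r.
\]
By Lemma \ref{oneclass}, we can color $R$ from the sets $P(v)$ so that, for each $u$, at most one color of $D_u^j$ appears on the neighbors of $Q_u$ in $R$. The coloring remains proper because $R$ is independent. Obtain $D_u^{j+1}$ from $D_u^j$ by deleting this color, or an arbitrary color if there is none. Then (i) and (ii) hold for $j+1$.

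At the end, every color of $D_u$ used on a neighbor of $Q_u$ lies in $(D_u\cap C_i)\setminus D_u^{n_i}$, a set of size $n_i$.
\end{proof}

Color $G_1,\dots,G_{T-1}$ as in Proposition \ref{onetype}. The sets $C_i$ are disjoint, so this is a proper coloring of all vertices outside the reserved cliques. For $u\in A_0$, let $Z_u$ be the set of colors now used on neighbors of $Q_u$. Then
\[
|Z_u\cap D_u|\le n_1+\dots+n_{T-1}=k-m.
\]
No color of $C_0$ has been used, so $|L(v)\setminus Z_u|\ge m-w$ for all $v\in Q_u$ by Lemma \ref{split}(b). By Proposition \ref{finish}, each $Q_u$ has an $L$-coloring avoiding $Z_u$. There are no edges between distinct reserved cliques, so we obtain an $L$-coloring of $G$. This contradiction proves Theorem \ref{infl}, and with it Theorem \ref{main}.

\section{Discussion}
Gravier and Maffray \cite{GM} conjectured, more generally, that every claw-free graph is chromatic-choosable; see \cite{NVS} for recent progress. Theorem \ref{infl} confirms this for all large inflations. Recall that $H$ is \emph{$(a:b)$-choosable} if, from any lists of size $a$, one can select $b$ colors at each vertex so that adjacent vertices get disjoint sets. It is \emph{$(a:b)$-colorable} if this is possible when all the lists are equal.

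\begin{cor}\label{claw}
Let $H$ be a claw-free graph and let $K=\max\{k_1,|V(H)|^{14}\}$.

\textup{(a)} Every inflation $G$ of $H$ with $\chi(G)\ge K$ is chromatic-choosable.

\textup{(b)} If $H$ is $(a:b)$-colorable and $a\ge K$, then $H$ is $(a:b)$-choosable.
\end{cor}
\begin{proof}
Every inflation of $H$ is tame, and $\alpha(H)|V(H)|\le K^{1/7}$. For (a), apply Theorem \ref{infl} with $k=\chi(G)$. For (b), apply it with $k=a$ to the inflation in which every $V_u$ has $b$ vertices, all carrying the list of $u$.
\end{proof}

The closest earlier result is that of Alon, Tuza and Voigt \cite{ATV}, which implies that every $(a:b)$-colorable graph is $(at:bt)$-choosable for some suitably divisible $t$. Exact results for inflations of certain small graphs were obtained by Kostochka and Woodall \cite{KW}.

Corollary \ref{claw} needs no divisibility, and a familiar example shows that this depends on a hypothesis about claws. Inflate every vertex of $K_{3,3}$ to a clique of odd size $t$, so that the chromatic number is $2t$. Take disjoint sets $S_1,S_2,S_3$ of $t$ colors, and on each side give the three cliques the lists $S_1\cup S_2$, $S_1\cup S_3$ and $S_2\cup S_3$. Suppose that a proper coloring from these lists uses $s_i$ colors of $S_i$ on the first side. For $i\ne j$, the first side forces $s_i+s_j\ge t$ and the second forces $(t-s_i)+(t-s_j)\ge t$. So every $s_i$ equals $t/2$, which is impossible.

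We have not tried to optimize the exponents. The proof needs many color classes of a single type, so it says nothing about, for example, regular simple graphs. Some restriction is unavoidable in Theorem \ref{main}(b) by \cite{Noel}. As a next step towards the conjecture of Gravier and Maffray, we propose the following special case.

\begin{conj}
There is a constant $c>0$ such that every claw-free graph $G$ with at most $\chi(G)^{1+c}$ vertices is chromatic-choosable.
\end{conj}

\end{document}
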